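# Fractional Brauer configuration algebras and trivial extensions of cancellative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xing proved that the trivial extension of a monomial algebra is a symmetric fractional Brauer configuration algebra of type S. We extend their theorem and their cut correspondence to all algebras with a cancellative multiplicative basis. The converse holds for all $r$-fold trivial extensions with $r\ge2$. For $r=1$ it holds under a hypothesis satisfied by all triangular algebras, but it fails in general. We also characterise fractional Brauer configuration algebras of type S intrinsically, and show that they are not closed under derived equivalence.

## 1. Introduction

Algebras are finite-dimensional over a field $k$, modules are right modules, and paths are composed from left to right. We write $J$ for the radical and $D=\operatorname{Hom}_k(-,k)$. The bimodule structure of $DA$ is $(afb)(x)=f(bxa)$. The *$r$-fold trivial extension* of $A$ is
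$$T_r(A)=\bigoplus_{i\in\mathbb Z/r}(A\oplus DA),\qquad (a_i,f_i)_i\,(a_i',f_i')_i=(a_ia_i',\ a_if_i'+f_ia_{i+1}')_i .$$
It is self-injective, and $T(A)=T_1(A)$ is symmetric. We abbreviate "finite fractional Brauer configuration of type S" to *$f_s$-BC*, and call its algebra an *$f_s$-BCA*. The definitions, due to Li and Liu [LL], are recalled in Section 3.

### Known results

Trivial extensions of gentle algebras are Brauer graph algebras (Schroll [Sch]). Those of almost gentle algebras are Brauer configuration algebras (Green–Schroll [GS]). Chen and Xing [CX] recently proved the converse of the latter result over algebraically closed fields. Xing [X] showed that $T_r(A)$ is a fractional Brauer graph algebra when $A$ is gentle. Over algebraically closed fields, Li and Liu [LL] identified the representation-finite $f_s$-BCAs with the standard representation-finite self-injective algebras, and deduced that they are closed under derived equivalence.

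Liu and Xing [LX, Theorem 4.4, Corollary 5.6] proved that $T(A)$ is a symmetric $f_s$-BCA for every **monomial** algebra $A$, and that monomial algebras correspond bijectively to configurations with an admissible cut. They observed that $A$ need not be monomial for the conclusion to hold. They also asked whether it holds for the canonical algebra of type $(2,2,2)$, as a test of closure under derived equivalence [LX, Examples 4.7, 4.8].

### New results

A *multiplicative basis* of $A$ is a basis $S=S_0\sqcup S_+$ such that $S_0=\{e_1,\dots,e_n\}$ consists of orthogonal idempotents with sum $1$, $S_+$ spans $J$, and $S\cup\{0\}$ is closed under multiplication. It is *cancellative* if, for $a,b,c\in S$,
$$ab=ac\ne0\ \text{ or }\ ba=ca\neq0\quad\Longrightarrow\quad b=c.$$
An algebra is *cancellative* if it has such a basis. The elements of $S_0$ are the *vertices*, and those of $S_1=S_+\setminus S_+S_+$ are the *arrows*.

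Monomial algebras, incidence algebras of posets, and artinian quotients of polynomial rings by monomial ideals are cancellative, with their usual bases. So are tensor products of cancellative algebras. Ray categories satisfy the cancellation law by definition. Hence, by [BGRS], every basic representation-finite algebra over an algebraically closed field of characteristic $\neq2$ is cancellative.

**Theorem A.** *An algebra is an $f_s$-BCA if and only if it is self-injective, cancellative, and has no simple block. If it is also symmetric, it is the algebra of a symmetric $f_s$-BC.*

A *cut* of a symmetric $f_s$-BC $E$ is a set $C$ of arrows such that every special cycle contains exactly one occurrence of an arrow of $C$. The *cut algebra* is $A_E/(C)$. Unlike [LX], we allow different special cycles to share a cut arrow.

**Theorem B (main theorem).**

1. *For any algebra $A$ the following are equivalent:*
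   - (a) *$A$ is cancellative;*
   - (b) *$T_r(A)$ is an $f_s$-BCA for all $r\geq1$;*
   - (c) *$T_r(A)$ is an $f_s$-BCA for some $r\ge2$;*
   - (d) *$A$ is a cut algebra of a symmetric $f_s$-BC.*

   *For each cancellative basis $S$ of $A$, the algebra $T(A)$ is the algebra of an explicit symmetric $f_s$-BC $E_{A,S}$ with free fractional degree.*

2. *Let $A=kQ/I$ with $I$ admissible, and put $\operatorname{soc}_{A^e}A=\{a: aJ=Ja=0\}$. Assume*
$$e_j(\operatorname{soc}_{A^e}A)e_i=0\quad\text{for every arrow } i\to j \text{ of } Q. \tag{H}$$
*This holds, for example, if $Q$ is acyclic. Then $T(A)$ is an $f_s$-BCA if and only if $A$ is cancellative.*

3. *Over every field there is a non-cancellative algebra $A$ such that $T(A)$ is an $f_s$-BCA. Thus (H) cannot be dropped.*

A *weight* on $S$ is a function $w:S\to\mathbb Z$ with $w(ab)=w(a)+w(b)$ whenever $ab\ne0$. Two elements of $S$ are *separated* if some weight distinguishes them. They are *parallel* if they lie in the same $e_iAe_j$. Reduced configurations are defined in Section 3.

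**Theorem C.**

1. *Up to isomorphism, algebras equipped with a cancellative basis correspond bijectively to reduced symmetric $f_s$-BCs equipped with a cut. Monomial algebras with their path bases correspond to the admissible cuts of [LX].*

2. *Let $B$ have a cancellative basis $S$. Assume one of the following:*
   - (i) *each arrow is separated from every other parallel element of $S$;*
   - (ii) *$\operatorname{char}k=0$ and distinct parallel arrows are separated.*

   *Then an algebra $A$ satisfies $T(A)\cong T(B)$ if and only if it is isomorphic to a cut algebra of $E_{B,S}$.*

Condition (i) holds for monomial algebras, incidence algebras, and monomial quotients of polynomial rings. Condition (ii) holds in characteristic zero whenever the quiver has no multiple arrows. The general criteria for $T(A)\cong T(B)$ in [Wa, FSTTV] allow the decomposition or presentation to vary, whereas here one fixed configuration suffices. Our proof builds on the maximal torus argument of [CX]. That argument, although applied there to almost gentle algebras, already gives the monomial case over algebraically closed fields.

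**Theorem D.**

1. *If $A$ is a canonical algebra with at least three arms of length $\ge 2$, then $T(A)$ is not the algebra of any fractional Brauer configuration, of type S or not.*

2. *Let $k$ be algebraically closed, and let $Q$ be a connected acyclic quiver with at least three vertices. All basic algebras derived equivalent to the $f_s$-BCA $T(kQ)$ are $f_s$-BCAs if and only if $Q$ is Dynkin or of type $\widetilde{\mathbb A}$.*

Part (1) answers the question of Liu and Xing.

## 2. Three lemmas

Let $S$ be a multiplicative basis of $A$. Every element of $S$ lies in a single $e_iAe_j$. Every element of $S_+$ is a product of arrows, and the arrows give a basis of $J/J^2$. Call a subspace *coordinate* if it is spanned by a subset of $S$.

**Lemma 2.1.**

1. *After conjugating $S$ by a unit, we may take $S_0$ to be any given complete set of primitive orthogonal idempotents. Every corner $eAe$ of a cancellative algebra is cancellative.*
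2. *The spaces $e_iAe_j$ are coordinate. So are sums, intersections and products of coordinate subspaces.*
3. *If $S$ is cancellative, the left and right annihilators of a coordinate subspace are coordinate.*

*Proof.* Complete sets of primitive orthogonal idempotents are conjugate. So we may assume that $e$ is a sum of vertices, and then $S\cap eAe$ is the required basis. Part (2) is immediate. For (3), multiplication by $b\in S$ sends the basis elements it does not kill to distinct basis elements. Its kernel is therefore coordinate. ∎

**Lemma 2.2.** *Let $S$ be cancellative and let $\delta$ be a derivation of $A$. For $a\in S$, let $w(a)\in k$ be the coefficient of $a$ in $\delta(a)$. Then $w(ab)=w(a)+w(b)$ whenever $ab\ne0$. In particular $w$ vanishes on vertices.*

*Proof.* The only $x\in S$ with $xb=ab$ is $a$. So the coefficient of $ab$ in $\delta(a)b$ is $w(a)$. Similarly, its coefficient in $a\delta(b)$ is $w(b)$. ∎

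The third lemma is standard; compare [Wa].

**Lemma 2.3.** *Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be $\mathbb Z$-graded, with a symmetrising form $\phi$ that vanishes on $\Lambda_0$. Then $a+f\mapsto(a,\phi(f\,\cdot))$ is an isomorphism $\Lambda\to T(\Lambda_0)$.*

*Proof.* Both $\Lambda_0$ and $\Lambda_1$ are totally isotropic for the nondegenerate form $\phi(xy)$, so they are perfectly paired. The resulting bijection $\Lambda_1\to D\Lambda_0$ is a bimodule map, since $\phi(afbx)=\phi(fbxa)$. ∎

## 3. Proof of Theorem A

### Configurations

A finite *fractional Brauer configuration* [LL] is a finite set $E$ of *angles* with a permutation $g$, partitions $P$ and $L$, and a function $d:E\to\mathbb Z_{>0}$, subject to six axioms. The first five are:

- (f1) $L$ refines $P$.
- (f2) $L(e)=L(h)$ implies $P(ge)=P(gh)$.
- (f3) $d(ge)=d(e)$.
- (f4), (f5) The map $\sigma(e)=g^{d(e)}e$ permutes the classes of $P$ and those of $L$.

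The quiver $Q_E$ has vertices $P(e)$ and arrows $L(e):P(e)\to P(ge)$, and $\sigma$ acts on it as an automorphism. Put
$$p(e,n)=L(e)L(ge)\cdots L(g^{n-1}e),$$
where $p(e,0)$ is the trivial path at $P(e)$. The paths $p_e=p(e,d(e))$ are called *special*. Let $W$ be the set of special paths. The last axiom is:

- (f6) No special path is a proper subpath of another.

The configuration is *symmetric* if $\sigma=\mathrm{id}$, in which case special paths are cycles. It has *free fractional degree* if $d(e)$ is always the size of the $g$-orbit of $e$. Applying powers of $g$ shows that
$$uv\in W\iff v\,\sigma(u)\in W. \tag{1}$$

The algebra of $E$ is $A_E=kQ_E/I_E$, where $I_E$ is generated by

- the differences $u-u'$ such that $uv,u'v\in W$ for some possibly trivial path $v$;
- the paths that are not subpaths of special paths.

These are the relations of [LL], in the form given by [LX, §2.1]. Reversing the order of composition replaces $A_E$ by its opposite, which affects none of our statements.

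A *standard sequence* is a pair $s=(e,n)$ with $0\le n\le d(e)$. Its *label* is $p(e,n)$, and its complements are
$${}^\wedge s=(g^ne,\,d(e)-n),\qquad s^\wedge=(g^{n-d(e)}e,\,d(e)-n).$$
Let $[X]$ denote the set of standard sequences that share a label with a member of $X$. The configuration has *type S* if $[[{}^\wedge s]^\wedge]$ depends only on the label of $s$.

If $s$ and ${}^\wedge s$ have labels $u$ and $v$, then $uv\in W$, and every factorisation of a special path arises in this way. Moreover, $[[{}^\wedge s]^\wedge]$ consists of the standard sequences whose label $u'$ satisfies $u'v\in W$. Hence type S is equivalent to
$$uv,\ uv',\ u'v\in W\ \Longrightarrow\ u'v'\in W, \tag{S}$$
where trivial paths are allowed. For symmetric configurations, compare [LX, §2.2].

We call an $f_s$-BC *reduced* if $e\mapsto p_e$ is injective and $I_E$ is admissible.

### From configurations to bases

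**Proposition 3.1.** *Let $E$ be an $f_s$-BC. The nonzero images of paths form a cancellative basis $S_E$ of $A_E$. The indicator function of $W$ induces a Frobenius form $\phi$ on $A_E$, which is symmetric if $E$ is. The algebra $A_E$ has no simple block.*

*Proof.* For a path $u$, put $N(u)=\{v:uv\in W\}$. By (1), $N(u)\neq\emptyset$ exactly when $u$ is a subpath of a special path, and
$$N(xuy)=\{v:\ yv\,\sigma(x)\in N(u)\}. \tag{2}$$
By (S), any two sets $N(u)$ and $N(u')$ are equal or disjoint. If they meet, then $u$ and $u'$ are parallel, because a special path starting at $i$ ends at $\sigma(i)$.

Thus $I_E$ is generated by the paths $u$ with $N(u)=\emptyset$ and the differences $u-u'$ with $N(u)=N(u')\ne\emptyset$. By (2), their linear span is already an ideal. So the nonzero images $\bar u$ of paths form a basis, and $\bar u=\bar u'$ if and only if $N(u)=N(u')$. By (f6), a trivial path is identified with no other path. Hence $S_E$ is a multiplicative basis.

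Suppose that $\overline{xuy}=\overline{xu'y}\neq0$, and choose $v\in N(xuy)$. By (2), $yv\sigma(x)\in N(u)\cap N(u')$, so $\bar u=\bar u'$. This proves cancellation.

A path $u$ is special exactly when $N(u)$ contains a trivial path, so $\phi$ is well defined. We have $\phi(\bar u\bar v)=1$ if $v\in N(u)$, and $\phi(\bar u\bar v)=0$ otherwise. The rows of the Gram matrix are therefore nonzero and have disjoint supports, so the form is nondegenerate. If $\sigma=\mathrm{id}$, it is symmetric by (1). Finally, a nonzero special path starts at each vertex, so there is no simple block. ∎

### From bases to configurations

Let $\Lambda$ be self-injective, with a cancellative basis $S$ and no simple block. (Self-injective algebras of $0$-cancellative semigroups were studied by Novikov [No].) The left and right socles of $\Lambda$ coincide, and by Lemma 2.1 they are spanned by a set $\Sigma\subseteq S$. As there is no simple block, $\Sigma\subseteq S_+$. Indecomposable projectives have simple socles, so exactly one element of $\Sigma$ starts at each vertex, and exactly one ends there. Let $\phi$ be the linear form equal to $1$ on $\Sigma$ and to $0$ on $S\setminus\Sigma$.

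Given $a\in S$, multiply it on the right by elements of $S_+$ for as long as the product stays nonzero. This yields $a'\in S$ with $aa'\in\Sigma$. The product $aa'$ is determined by the source of $a$, so $a'$ is unique by cancellation. The same argument on the left shows that $a\mapsto a'$ is a permutation of $S$.

Hence $(\phi(ab))_{a,b\in S}$ is a permutation matrix. With $\nu(a)=a''$ we have
$$\phi(ab)=\phi(b\,\nu(a)). \tag{3}$$
So $\nu$ extends linearly to a Nakayama automorphism of $\Lambda$. It permutes $S_0$ and $S_1$.

If $\Lambda$ is symmetric, then $\nu$ is inner. It then acts trivially on $\Lambda/J$ and by a scalar on each $e_i(J/J^2)e_j$. Since it permutes the vertices and the arrows, it fixes them all. Thus $\nu=\mathrm{id}$ in this case.

Let $Q$ be the quiver with vertices $S_0$ and arrows $S_1$. Define $E(\Lambda,S)$ to be the finite set of paths in $Q$ whose value lies in $\Sigma$. Let $P$ group these paths by source, let $L$ group them by first arrow, and let $d$ be the length. For a path $\alpha u$ in this set with first arrow $\alpha$, put
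$$g(\alpha u)=u\,\nu(\alpha).$$

By (3), $g$ is a permutation of $E(\Lambda,S)$. Axioms (f1)–(f3) are clear. The map $\sigma$ applies $\nu$ to each arrow, which gives (f4) and (f5). Every nonzero path extends on the right to a path with value in $\Sigma$. So the quiver of the configuration is $Q$, the special path of an angle is that angle itself, and the subpaths of special paths are exactly the nonzero paths. Axiom (f6) follows from $J\Sigma=\Sigma J=0$.

Two nonzero paths $u,u'$ have the same value if and only if $uv,u'v\in W$ for some $v$, because $(\phi(ab))$ is a permutation matrix. This gives (S). It also shows that $I_{E(\Lambda,S)}$ is the kernel of $kQ\to\Lambda$.

Thus $E(\Lambda,S)$ is a reduced $f_s$-BC with algebra $\Lambda$ and basis $S$, and it is symmetric if $\Lambda$ is. Together with Proposition 3.1, this proves Theorem A. ∎

**Remark 3.2.** If $E$ is reduced, the arrows of $S_E$ are those of $Q_E$. The nonzero paths with value in the socle are the special paths, and (1) and (3) give $\sigma=\nu$. So $e\mapsto p_e$ is an isomorphism $E\cong E(A_E,S_E)$.

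## 4. Trivial extensions and cuts

**Proof of Theorem B(1).**

(a)⇒(b). Let $S$ be a cancellative basis of $A$, with dual basis $S^*$. For $a,c\in S$,
$$a\,c^*=\sum_{x\in S,\ xa=c}x^*,\qquad c^*a=\sum_{x\in S,\ ax=c}x^*. \tag{4}$$
By cancellation, each sum has at most one term. So $r$ copies of $S\sqcup S^*$ form a multiplicative basis of $T_r(A)$.

Suppose a nonzero product of two basis elements is given, together with one factor. These data determine the copy containing the other factor, and whether that factor is starred. In each of the equations $xa=c$ and $ax=c$, any two of $a,c,x$ determine the third. Hence the other factor is determined, and the basis is cancellative. Since $e_ie_i^*\ne0$, there is no simple block. Now Theorem A applies.

(b)⇒(c) is trivial.

(c)⇒(a). For $r\ge2$, the algebra $A$ is a corner of $T_r(A)$. Apply Theorem A and Lemma 2.1.

(a)⇒(d). Put $E_{A,S}=E(T(A),S\sqcup S^*)$. This is a reduced symmetric $f_s$-BC with algebra $T(A)$. To describe it, let
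$$\mathcal M=\{m\in S: mJ=Jm=0\}.$$
By (4), its arrows are the elements of $S_1$ and the elements $m^*$ with $m\in\mathcal M$. The socle of $T(A)$ is spanned by the $e_i^*$. A path with value some $e_i^*$ contains exactly one starred arrow. By (4), a path $u\,m^*v$ has such a value exactly when $vu$ is a path with value $m$. Therefore:

> The special cycles of $E_{A,S}$ are the rotations of the cycles $p\,m^*$, where $m\in\mathcal M$ and $p$ is any path in the quiver of $A$ with value $m$.

Each such cycle contains exactly one starred arrow. So its rotations are distinct, and the fractional degree is free. The starred arrows form a cut with cut algebra $A$.

(d)⇒(a). Let $C$ be a cut of $E$. Give the arrows of $C$ degree $1$ and all other arrows degree $0$. Every special cycle has degree $1$, so the relations are homogeneous and $A_E=\Lambda_0\oplus\Lambda_1$. The cut algebra is $\Lambda_0$, and $S_E\cap\Lambda_0$ is a cancellative basis of it. ∎

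For a monomial algebra with its path basis, $E_{A,S}$ is the configuration of [LX, §3]. Thus their theorem is a special case.

**Proof of Theorem C(1).** Send $(A,S)$ to $E_{A,S}$ with its cut of starred arrows. Send $(E,C)$ to $(\Lambda_0,S_E\cap\Lambda_0)$, as above. Starting from $(A,S)$, we clearly recover $(A,S)$.

Now start from $(E,C)$. Proposition 3.1 and Lemma 2.3 give an isomorphism
$$A_E\cong T(\Lambda_0)=T\big(A_E/(C)\big). \tag{5}$$
The Gram matrix of $\phi$ is a permutation matrix, so (5) sends $S_E\cap\Lambda_1$ to the dual basis of $S_E\cap \Lambda_0$. In particular it sends $C$ to the starred arrows. By Remark 3.2 we recover $(E,C)$.

A cut is admissible in the sense of [LX] when each of its arrows lies on only one special cycle up to rotation. For $E_{A,S}$, this says that each $m\in\mathcal M$ is the value of only one path. Every element of $S$ is a factor of some $m\in\mathcal M$, so it is equivalent to ask this of every element of $S$. That in turn says that $S$ is the path basis of a monomial presentation. ∎

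## 5. The converse for $T(A)$

A cancellative basis of $T(A)$ need not respect the decomposition $A\oplus DA$. The next result shows that a condition modulo $J^2$ is enough to recover a basis of $A$, in every characteristic.

**Proposition 5.1.** *Let $S$ be a cancellative basis of $\Lambda=T(A)$, and let $J$ be the radical of $\Lambda$. Suppose that the image of $DA$ in $J/J^2$ is spanned by a set $C$ of arrows. Then $A$ is cancellative.*

*Proof.* Let $S'$ be the set of nonzero products of elements of $S_0\cup(S_1\setminus C)$. It is a cancellative basis of a subalgebra $A'$. By hypothesis, $A'+DA+J^2=\Lambda$. So $A'$ maps onto $A$ modulo the square of its radical, and hence the projection $A'\to A$ is surjective. It remains to show that $\dim A'\le\dim A$.

Apply Lemma 2.2 to the derivation $\delta(a,f)=(0,f)$. For $\alpha\in S_1\setminus C$ we have
$$\delta(\alpha)\in DA\subseteq kC+J^2,$$
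so $w(\alpha)=0$. By additivity, $w$ vanishes on $S'$.

The socle of $\Lambda$ lies in $DA$, because it annihilates $DA$, which is a faithful $A$-module. So $\delta$ is the identity on the socle, and $w=1$ on $\Sigma$. Consequently $S'\cap\Sigma=\emptyset$.

The Frobenius form $\phi$ of Section 3 therefore vanishes on $A'$. Since $A'$ is a subalgebra, it is totally isotropic for the nondegenerate form $\phi(xy)$. Hence $\dim A'\le\frac12\dim\Lambda=\dim A$, and $A'\cong A$. ∎

**Proof of Theorem B(2).** One implication is part (1). For the other, let $J_A$ and $J$ be the radicals of $A$ and $T(A)$. Then
$$J/J^2=J_A/J_A^2\ \oplus\ DA/(J_A\,DA+DA\,J_A)\ \cong\ J_A/J_A^2\oplus D(\operatorname{soc}_{A^e}A).$$
The $(i,j)$-component of the second summand is $D(e_j(\operatorname{soc}_{A^e}A)e_i)$. So (H) says that each $e_i(J/J^2)e_j$ lies entirely in one summand. The image of $DA$ is thus a sum of such components.

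These components depend only on the images of the $e_i$ in $T(A)/J\cong k^n$. They are therefore spanned by arrows, for every multiplicative basis of $T(A)$. Now apply Theorem A and Proposition 5.1. ∎

**Proof of Theorem B(3).** Let $\ell\neq\operatorname{char}k$ be a prime, let $G=(\mathbb Z/\ell)^2$, and let $R=kG$. Since $k[\mathbb Z/\ell]$ has a nontrivial idempotent, we can write $R=R_1\oplus R_2\oplus R_3$ with nonzero ideals $R_i$.

Let $\Gamma$ be the quiver with arrows
$$x:1\to2,\qquad y:2\to3,\qquad u:2\to4,\qquad v:2\to5.$$
Inside $R\otimes k\Gamma$, take the subalgebra spanned by the $e_i$ and the spaces $Rp$ for nontrivial paths $p$. Let $B$ be its quotient by the one-dimensional ideal $k\,xy$. The $e_i$ and the nonzero elements $hp$ with $h\in G$ form a cancellative basis of $B$. So $T(B)$ is an $f_s$-BCA.

Grade $B$ by putting
$$B_1=R_1u\oplus R_1xu\oplus R_2v\oplus R_2xv,$$
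and letting $B_0$ be spanned by the vertices and
$$Rx,\quad Ry,\quad (R/k)xy,\quad (R_2+R_3)u,\quad(R_2+R_3)xu,\quad(R_1+R_3)v,\quad(R_1+R_3)xv.$$
Extend the grading to $T(B)$ by placing $D(B_j)$ in degree $1-j$. Let $A=B_0\oplus D(B_1)$ be the part of degree zero. Then $T(A)\cong T(B)$ by Lemma 2.3. This is Wakamatsu's construction [Wa].

Suppose that $A$ has a cancellative basis. By Lemma 2.1 we may assume that its vertices are $e_1,\dots,e_5$. Inside $e_1Ae_2=Rx$ we find three coordinate subspaces:

- $R_1x$ is the left annihilator of $e_2Ae_4=(R_2+R_3)u$.
- $R_2x$ is the left annihilator of $e_2Ae_5=(R_1+R_3)v$.
- $R_3x$ is the right annihilator of $e_4Ae_1+e_5Ae_1=D(R_1xu)\oplus D(R_2xv)$. This follows from $(f\cdot rx)(su)=f(rs\,xu)$ and the analogous formula for $v$.

So the products $V_i=(R_ix)(e_2Ae_3)$ are coordinate. Here $V_i$ is the image of $R_i$ in $e_1Ae_3\cong R/k$. For $i\neq j$ we have $1\notin R_i+R_j$, so $\dim V_i=\dim R_i$ and $V_i\cap V_j=0$.

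Coordinate subspaces with pairwise zero intersections have a direct sum. But $\sum_i\dim V_i=\dim R>\dim R/k$, a contradiction. ∎

## 6. Proof of Theorem C(2)

By (5), every cut algebra of $E_{B,S}$ has trivial extension $T(B)$.

Conversely, identify $T(A)$ with $\Lambda=T(B)$, and put $\hat S=S\sqcup S^*$. After an inner automorphism we may assume that $S_0\subseteq A$. The grading $\Lambda=A\oplus DA$ defines a cocharacter $\lambda:\mathbb G_m\to GL(\Lambda)$. Each weight $w$ on $\hat S$ also defines a cocharacter, by $\lambda_w(t)b=t^{w(b)}b$. The $\lambda_w$ generate a split torus $\mathbb T$.

Let $\mathcal G$ be the subgroup generated by $\mathbb T$ and the image of $\lambda$. It is a smooth connected affine $k$-group [Bo, Proposition 2.2]. It consists of algebra automorphisms fixing $S_0$.

**Claim.** *$\mathbb T$ is a maximal torus of $\mathcal G$.*

To prove this, extend scalars to $\bar k$. It suffices to show that every cocharacter $\mu$ of $\mathcal G$ commuting with $\mathbb T$ has the form $\lambda_w$. We regard $\mu$ as a $\mathbb Z$-grading of $\Lambda$.

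The indicator function of $S^*$ is a weight, so $\mu$ preserves $B$ and $DB$. By (4), every weight on $S$ extends to $\hat S$ by $w(b^*)=-w(b)$. So $\mu$ preserves the homogeneous components of each $e_iBe_j$ for every weight on $S$.

In case (i), each arrow of $S$ is therefore $\mu$-homogeneous. Hence so is every element of $S$, and $\mu$ agrees on $B$ with some $\lambda_w$.

In case (ii), the class of each arrow $\alpha$ in $J_B/J_B^2$ is homogeneous, say of degree $n_\alpha$. Apply Lemma 2.2 to the derivation of $B$ that multiplies elements of degree $n$ by $n$. It gives an additive function $w$ with $w(\alpha)=n_\alpha$. Since the characteristic is zero, $w$ is an integer-valued weight. Now $\mu\lambda_w^{-1}$ acts trivially on $B/J_B$ and $J_B/J_B^2$, hence on every $J_B^n/J_B^{n+1}$. Being diagonalisable, it acts trivially on $B$.

In both cases, after dividing by some $\lambda_w$, we may assume that $B$ lies in degree zero. The homogeneous components of $DB$ are then bimodule direct summands, so they are the duals of sums of blocks of $B$. Central idempotents are sums of vertices, so blocks are coordinate. Thus every element of $\hat S$ is homogeneous, and the degree function is a weight. This proves the claim.

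Maximal split tori of a smooth connected affine $k$-group are conjugate under its $k$-points (Borel–Tits; see [CGP, Theorem C.2.3]). So some element of $\mathcal G(k)$ conjugates $\lambda$ into $\mathbb T$. After changing our identification by this automorphism, every element of $\hat S$ lies in $A$ or in $DA$.

The socle lies in $DA$, so every special cycle has degree one. Hence the arrows lying in $DA$ form a cut, and its cut algebra is $A$. ∎

**Example.** Let $B=k[x,y]/(x^2,y^2)$ and $z=(xy)^*$. The special cycles are the rotations of $xyz$ and $yxz$. The cuts are $\{x\}$, $\{y\}$ and $\{z\}$, and each cut algebra is isomorphic to $B$, which is not monomial. So Theorem B covers trivial extensions that do not arise from any monomial algebra.

## 7. Proof of Theorem D

**Part (1).** For any fractional Brauer configuration, $I_E$ is generated by nontrivial paths and differences of parallel nontrivial paths. So $A_E$ is the contracted algebra of a quotient of the path semigroup, and it has a multiplicative basis. We show that $T(A)$ has none.

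Let $0$ be the source and $\omega$ the sink of the quiver of $A$. Choose interior vertices $i_1,i_2,i_3$ on three different arms. The quiver is acyclic, so $e_iT(A)e_j=e_iAe_j$ whenever there is a nontrivial path from $i$ to $j$. Thus $e_0T(A)e_\omega$ is a plane, and the products
$$\big(e_0T(A)e_{i_s}\big)\big(e_{i_s}T(A)e_\omega\big),\qquad s=1,2,3,$$
are three distinct lines in it. If $T(A)$ had a multiplicative basis, Lemma 2.1 would make all three lines coordinate. A plane has only two coordinate lines. ∎

For part (2), let $k$ be algebraically closed. A module $U$ is *rigid* if $\operatorname{Ext}^1(U,U)=0$. We need two lemmas.

**Lemma 7.1.** *Let $K$ be the path algebra of the quiver with $n\ge3$ arrows $1\to2$, and let $Z$ be an indecomposable regular $K$-module. For all large $m$, the algebra*
$$\begin{pmatrix}k&\tau^mZ\\0&K\end{pmatrix}$$
*is not cancellative.*

*Proof.* The Coxeter matrix of $K$ has irrational real eigenvalues $\theta^{\pm1}$ with $\theta>1$. So $\dim\tau^{\pm m}F\to\infty$ for every nonzero regular module $F$, and these dimensions depend only on the dimension vector of $F$. Take $m$ so large that

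- $M=\tau^mZ$ has dimension greater than $n+1$;
- $\dim\tau^{-m}F>\dim Z$ for every nonzero regular $F$ with $\dim F\le2n+1$.

Suppose that there is a cancellative basis $S$. We may assume that its vertices are the standard ones. Form a bipartite graph on $S\cap M$ by joining $a\in S\cap Me_1$ to every nonzero $a\alpha$ with $\alpha\in S\cap e_1Ke_2$. By cancellation, each element of $S\cap Me_2$ has at most $n$ neighbours.

The graph is connected because $M$ is indecomposable, and it has more than $n+1$ nodes. So two distinct elements $b,b'\in S\cap Me_2$ have a common neighbour. The basis elements other than $b$, $b'$ and their neighbours span a submodule of $M$. The quotient $M'$ has dimension vector $(c,2)$ with $c\le2n-1$.

The indecomposable preinjective modules have dimension vectors $(a_{j+1},a_j)$, where $a_0=0$, $a_1=1$ and $a_{j+1}=na_j-a_{j-1}$. Induction gives $a_{j+1}>(n-\frac12)a_j$. So $M'$ has an indecomposable summand $F$ that is not preinjective.

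As a quotient of the regular module $M$, the module $F$ is not preprojective either. Hence it is regular, and $\dim F\le 2n+1$. The functor $\tau^{-1}=\operatorname{Ext}^1_K(DK,-)$ is right exact, so $\tau^{-m}F$ is a quotient of $Z$. This contradicts the choice of $m$. ∎

We use the following facts about a connected wild hereditary algebra $H$ with $s\geq3$ simple modules; see also the survey [Ke].

- There is a rigid quasi-simple regular module $X$ (Ringel [Rin]).
- For such $X$, the category $X^\perp=\{Y:\operatorname{Hom}(X,Y)=0=\operatorname{Ext}^1(X,Y)\}$ is equivalent to the module category of a connected wild hereditary algebra with $s-1$ simple modules (Strauss [St]).
- A rigid indecomposable regular module has quasi-length at most $s-2$ (Hoshino [Ho]).

The rigid modules in the next proof come from the standard perpendicular-category construction [St, Ke].

**Lemma 7.2.** *Such an algebra $H$ has a basic rigid module $U$ whose endomorphism algebra is not cancellative.*

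*Proof.* Perpendicular categories are full, exact and closed under extensions. By the first two facts we may therefore assume that $s=3$. Choose $X$ as above. Then $X^\perp\simeq\operatorname{mod}K$, with $K$ as in Lemma 7.1.

Let $0\to\tau X\to Z\to X\to0$ be the almost split sequence. Its middle term $Z$ is indecomposable of quasi-length $2$. We have $\operatorname{Hom}(X,\tau X)=D\operatorname{Ext}^1(X,X)=0$. The connecting map $k=\operatorname{End}X\to\operatorname{Ext}^1(X,\tau X)=k$ is bijective. Hence $Z\in X^\perp$. By Hoshino's bound $Z$ is not rigid, so it is a regular $K$-module.

For $Y\in X^\perp$, the Auslander–Reiten formulas give $\operatorname{Hom}(Y,\tau X)=0=\operatorname{Ext}^1(Y,\tau X)$. So, naturally in $Y$,
$$\operatorname{Hom}(Y,X)\cong\operatorname{Hom}(Y,Z),\qquad\operatorname{Ext}^1(Y,X)\cong\operatorname{Ext}^1(Y,Z).$$
Take $Y=\tau_K^{-m}K$. It is rigid and preprojective over $K$, so $\operatorname{Ext}^1(Y,Z)=0$. Thus $U=X\oplus Y$ is rigid. Moreover $\operatorname{End}Y\cong K$, $\operatorname{Hom}(X,Y)=0$, and $\operatorname{Hom}(Y,X)\cong\tau_K^mZ$. So $\operatorname{End}U$ is the algebra of Lemma 7.1, and we take $m$ large. ∎

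**Part (2).** We consider the possible types of $Q$.

*Dynkin.* The algebra $T(kQ)$ is representation-finite [Ta], and representation-finite $f_s$-BCAs are closed under derived equivalence [LL].

*Type $\widetilde{\mathbb A}$.* The algebra $kQ$ is gentle, so $T(kQ)$ is a Brauer graph algebra [Sch]. Brauer graph algebras are $f_s$-BCAs and are closed under derived equivalence [AZ].

For the remaining types we use Rickard's theorem that derived equivalent algebras have derived equivalent trivial extensions [Ric, Theorem 3.1].

*Types $\widetilde{\mathbb D}$ and $\widetilde{\mathbb E}$.* The algebra $kQ$ is derived equivalent to a canonical algebra with three arms of length at least $2$ [GL]. Apply part (1).

*Wild.* By Bongartz's lemma, the module $U$ of Lemma 7.2 is a summand of a basic tilting $kQ$-module. The endomorphism algebra $A$ of this tilting module has an acyclic quiver and is derived equivalent to $kQ$ [ASS, Ha]. It has $\operatorname{End}U$ as a corner, so it is not cancellative by Lemma 2.1. By Theorem B(2), $T(A)$ is not an $f_s$-BCA, although it is derived equivalent to $T(kQ)$. ∎
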